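# Higher-order asymptotics of motion planning complexity for control-affine systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of following a curve, in a prescribed time and within distance $\varepsilon$, with a control-affine system whose distribution has corank one. Motta and Prandi obtained the leading term of this complexity. We determine the second term, of order $\varepsilon^{-1}$, for all smooth data of step 2, and we show that the remainder $o(\varepsilon^{-1})$ is optimal in this generality. We also compute the transition profile around the critical time. For generic data we go one order further. The third term has order $\varepsilon^{-2/3}$, and it is nonzero on an open set of systems in every dimension $n\ge4$.

## 1 Introduction

On a connected manifold $M$ of dimension $n\ge 3$, consider the smooth system
$$\dot q=X_0(q)+\sum_j u_jX_j(q),\qquad J(u)=\int_0^T|u|\,dt .$$
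A common way to plan a motion is to draw a curve $\Gamma$ from $q_1$ to $q_2$ and then to approximate it by trajectories. Let $\operatorname{Tube}_\varepsilon(\Gamma)$ be the closed $\varepsilon$-neighbourhood of $\Gamma$ for the sub-Riemannian distance defined by the controlled fields. The price of the approximation is measured by
$$\operatorname{MC}_\varepsilon(\Gamma,T)=\frac1\varepsilon\inf\big\{J(u)\mid u\in L^\infty,\ q_u([0,T])\subset \operatorname{Tube}_\varepsilon(\Gamma),\ q_u(0)=q_1,\ q_u(T)=q_2\big\}.$$

Without drift, the order of growth of this quantity was found by Jean [Jea03]. Leading constants were computed by Romero-Meléndez, Gauthier and Monroy-Pérez [RGM04] and by Gauthier and Zakalyukin [GZ05a, GZ05b]. With drift, orders of growth are due to Jean and Prandi [JP15].

The closest work is that of Motta and Prandi [MP25, Theorem 1.2]. For corank one and step 2, they identify a critical time $T_\Gamma$. They obtain an equivalent of order $\varepsilon^{-2}$ when $T\neq T_\Gamma$, and one of order $\varepsilon^{-1}$ when $T=T_\Gamma$. Their reduction to a scalar problem discards terms of order $\varepsilon^{-1}$. This paper computes those terms and, generically, the next one.

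### 1.1 Setting and main results

Let $\Delta$ be the span of the controlled fields, with its sub-Riemannian metric. We keep the following assumptions of [MP25].

- **(H0)** $\Delta$ is bracket generating.
- **(H1)** $\Delta$ has constant rank $m=n-1$.
- **(H2)** $\Gamma:[0,S]\to M$ is a smooth embedded arc from $q_1$ to $q_2$, transverse to $\Delta$.

Near $\Gamma$ write $\Delta=\ker\omega$, with $\omega(\dot\Gamma)=1$. At the point $\Gamma(z)$ we define a number $a$, vectors $b,c\in\Delta$ and a skew-symmetric endomorphism $A$ of $\Delta$ by
$$X_0=a\dot\Gamma+b,\qquad \langle AY,Y'\rangle=\omega([Y,Y']),\qquad \langle c,Y\rangle=\omega([Y,X_0])-\tfrac12\langle AY,b\rangle ,\tag{1.1}$$
where $Y,Y'$ are horizontal fields. Put $\alpha=\|A\|$ and $r=2a/\alpha$. The critical time is $T_\Gamma=\int_0^S dz/a$ if $a>0$ everywhere, and $+\infty$ otherwise.

The step 2 assumption **(H3)** of [MP25] says that $\alpha>0$. For our first two theorems a weaker one is enough.

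- **(H3′)** The set $\{\alpha=0\}$ has measure zero, and $a>0$ on it. There we put $r=+\infty$.

This also allows the Martinet points with favourable drift of [MP25, Theorem 1.8].

Given $T>0$, let $h$ be the least number $h\ge-\min|r|$ such that $\int_{\{r>h\}}dz/a\le T$. Thus $h=\max r$ if $a\le0$ everywhere, $h=-\min r$ if $T\ge T_\Gamma$, and $h>0$ in all other cases. Set
$$\Omega=\{r>h\},\qquad Z=\begin{cases}\{r=h\}&h>0,\\ \{|r|=|h|\}&h\le0,\end{cases}\qquad p_h=\begin{cases}h/a&\text{on }\Omega,\\ 2/\alpha&\text{elsewhere},\end{cases}$$
$$T_Z=T-\int_\Omega\frac{dz}a,\qquad C_0=\int_0^Sp_h\,dz-hT=\int_{[0,S]\setminus\Omega}\frac{2\,dz}\alpha-hT_Z .$$

The next coefficients come from a problem posed on the cross-section of the tube.

**Definition 1.1.** Let $B$ be the closed unit ball of $\Delta(\Gamma(z))$. For $|p|\alpha(z)\le2$ put
$$w_z(y,u)=\langle c,y\rangle+\tfrac12\langle Ay,u\rangle,\qquad L_{z,p}(y,u)=|u|-p\,w_z(y,u).$$
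The *action* of a Lipschitz curve $y:[0,s]\to B$ is $\int_0^sL_{z,p}(y,y'-b)$. We denote by $\Lambda(z,p)$ the infimum, over closed curves, of the action divided by the duration.

If $\alpha(z)>0$, let $\mathcal C_z$ be the unit sphere of $\ker(A^2+\alpha^2)$. Let $G_z(s)$ be the infimum of the action, for $p=2/\alpha$, over curves of duration $s$ with both ends in $\mathcal C_z$. When $h<0$ and $z\in Z$, we set
$$\Lambda^*(z)=\inf_{s>0}\Big(\frac{G_z(s)}s+\frac{|a(z)r'(z)|}2\,s\Big),\qquad D(z)=\liminf_{s\to\infty}\big(G_z(s)-s\Lambda(z,2/\alpha)\big).$$

Write $f(z)=\Lambda(z,p_h(z))$. We shall see that $f$ is continuous and that $r'(z)$ exists in the definition above. Moreover $\Lambda^*=f$, except possibly at endpoints where $r'\ne0$.

**Theorem 1.2 (Second term).** *Assume (H0), (H1), (H2), (H3′) and $T\ne T_\Gamma$. Then*
$$\operatorname{MC}_\varepsilon(\Gamma,T)=\frac{C_0}{\varepsilon^2}+\frac{C_1}\varepsilon+o\Big(\frac1\varepsilon\Big),\qquad C_1=\int_\Omega f\,\frac{dz}a+W,$$
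*where $W$ is given as follows.*

- *If $h>0$,*
$$W=\min\Big\{\int_Z\theta f\,\frac{dz}a\ \Big|\ 0\le\theta\le1,\ \int_Z\theta\,\frac{dz}a=T_Z\Big\}.$$
*In particular $W=0$ when $Z$ has measure zero.*
- *If $h<0$, then $W=T_Z\min_Z\Lambda^*$.*
- *If $h=0$,*
$$W=\min\sum_i\int_0^{t_i}\Lambda\Big(z_i,\frac{2e^{-|a'(z_i)|t}}{\alpha(z_i)}\Big)dt,$$
*the minimum being over finite families of distinct points $z_i\in Z$ and times $t_i>0$ with $\sum t_i=T$.*

*No rate of decay for the remainder, beyond $o(1/\varepsilon)$, holds for all smooth data.*

The cases correspond to three strategies.

1. If $h>0$, the system drifts across $\Omega$ and is pushed across $\{r<h\}$. While it drifts, it repeats a small loop in the cross-section, which trades control effort against travel time.
2. If $h<0$, it has to wait for a time $T_Z$ at a point of $Z$. It can be pushed efficiently only along $\mathcal C_z$, so each excursion from $\mathcal C_z$ carries it away from that point. At an endpoint this changes $\Lambda$ into $\Lambda^*$.
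3. If $h=0$, it waits where $a$ vanishes.

**Remark 1.3.** Lemmas 3.1 and 3.2 give $\Lambda(z,p)=-|p||c|$ when $b=0$. When $n=3$ they give $\Lambda^*=-2|c|/\alpha$ and $D=0$. We have no closed formula for $\Lambda$ in general.

**Remark 1.4.** The constant $C_0$ agrees with [MP25, Theorem 1.2] up to two corrections. If $a<0$, then $C_0=\int 2\,dz/\alpha+T\min|r|$. The last formula of that theorem has a minus sign here, and it becomes negative for large $T$. If $h>0$ and $Z$ has positive measure, the term $-hT_Z$ must be added to its third formula.

The order changes from $\varepsilon^{-2}$ to $\varepsilon^{-1}$ in a window of width $\varepsilon$ around $T_\Gamma$.

**Theorem 1.5 (Critical window).** *Assume (H0), (H1), (H2), (H3′) and $T_\Gamma<\infty$. If $T_\varepsilon=T_\Gamma+\tau\varepsilon+o(\varepsilon)$, then*
$$\lim_{\varepsilon\to0}\varepsilon\operatorname{MC}_\varepsilon(\Gamma,T_\varepsilon)=\max_{|H|\le\min r}\Big(\int_0^S\Lambda\Big(z,\frac Ha\Big)\frac{dz}a-H\tau\Big).$$
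*This limit equals $\int_0^S|b|\,dz/a$ if and only if $|\tau|\le\int_0^S|c+\frac12Ab|\,dz/a^2$.*

The case $T_\varepsilon=T_\Gamma$ is the critical formula of [MP25].

One might expect a bounded remainder in Theorem 1.2 for generic data. This turns out to be false.

**Definition 1.6.** The problem is *nondegenerate* if (H3) holds, $i\alpha(z)$ is a simple eigenvalue of $A(z)$ for every $z$, $T\ne T_\Gamma$, and one of the following occurs:

- (a) $h>0$ and $r'\neq0$ on $Z$;
- (b) $h<0$ and $Z=\{z_0\}$, where $z_0$ is an endpoint and $r'(z_0)\ne0$;
- (c) $h<0$ and $Z=\{z_0\}$, where $z_0$ is interior and $r''(z_0)\neq0$.

Under (H3), the eigenvalue condition is generic [RGM04]. So is the condition that $r$ be a Morse function, noncritical at the endpoints, whose critical and boundary values are distinct and nonzero. For such data the problem is nondegenerate for all but finitely many $T$.

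**Theorem 1.7 (Third term).** *For a nondegenerate problem,*
$$\operatorname{MC}_\varepsilon(\Gamma,T)=\frac{C_0}{\varepsilon^2}+\frac{C_1}\varepsilon+\frac{C_2}{\varepsilon^{2/3}}+o(\varepsilon^{-2/3}).$$
*In cases (a) and (b), $C_2=0$. In case (c),*
$$C_2=T_Z\Big(\frac9{32}\,a(z_0)^2\,|r''(z_0)|\,D(z_0)^2\Big)^{1/3}.$$
*For every $n\ge4$ there is a nonempty open set of data on which $C_2>0$.*

The normal coordinates and the circular pushes come from [RGM04], and the threshold on $a/\alpha$ comes from [MP25]. Definition 1.1 is an averaged problem in the sense of singularly perturbed control [Gai92], and $D$ is a version of the Peierls barrier [Mat93]. Finding the second term among the minimizers of the first is the scheme of [AB93]. The exponent $2/3$ comes from the same balance as in [Mül93]. The proofs do not depend on results from these papers.

Section 2 expresses the cost as $C_0/\varepsilon$ plus an *excess*. Section 3 studies the problem on the cross-section. Theorems 1.2, 1.5 and 1.7 are proved in Sections 4, 5 and 6. The examples showing that the remainder is optimal and that $C_2$ can be positive are in Appendix A.

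## 2 Preliminaries and normal forms

The letter $C$ denotes constants independent of $\varepsilon$. We identify $\Delta$ along $\Gamma$ with $\mathbb R^m$ by a smooth orthonormal frame.

For an orthonormal pair $\Pi=(\xi,\xi')$, also called a plane, put $\alpha_\Pi=\langle A\xi,\xi'\rangle$. Since $\alpha=\max_\Pi\alpha_\Pi$, the function $\alpha$ is Lipschitz and semiconvex. Hence $\alpha'$ has bounded variation. If $h<0$ and $z_0\in Z$, some plane satisfies
$$\alpha(z)-\alpha_\Pi(z)=o(|z-z_0|).\tag{2.1}$$
At an endpoint, this is the formula for the one-sided derivative of a maximum. At an interior point, take a maximizing $\Pi$. Then $\alpha_\Pi\le\alpha\le2|a|/|h|$ with equalities at $z_0$, which gives (2.1) and also $r'(z_0)=0$.

### 2.1 Normal coordinates

**Lemma 2.1.** *There are coordinates $(x,z)$ near $\Gamma$, with $\Gamma(z)=(0,z)$, in which the rays $t\mapsto(tx,z)$ are horizontal with speed $|x|$, and*
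$$\{|x|\le\varepsilon,\ 0\le z\le S\}\subset\operatorname{Tube}_\varepsilon(\Gamma)\subset\{|x|\le\varepsilon,\ -C\varepsilon^2\le z\le S+C\varepsilon^2\}.$$
*Write $x=\varepsilon y$. In a suitable frame of $\Delta$, trajectories in the tube satisfy $J=(1+O(\varepsilon^2))\int|u|$ and*
$$\begin{aligned}\varepsilon\dot y&=u+b(z)+O(\varepsilon),\\ \dot z&=a(z)+\varepsilon w_z(y,u)+\varepsilon^2\langle Q_z(y),u\rangle+O(\varepsilon^2+\varepsilon^3|u|),\end{aligned}\tag{2.2}$$
*where $Q_z$ is a homogeneous quadratic map, smooth in $z$.*

*Proof.* Extend $\Gamma$ slightly. Send $(x,z)$ to the time-one point of the normal geodesic whose initial covector at $\Gamma(z)$ annihilates $\dot\Gamma$ and restricts to $x$ on $\Delta$. By (H2) this is a chart near $\Gamma$.

The time-one Hamiltonian flow adds the differential of the Hamiltonian to the tautological form, and that form vanishes on the annihilator of $T\Gamma$. So the final covector is $d(|x|^2/2)$. The horizontal gradient of $|x|^2/2$ is therefore $\sum x_i\partial_{x_i}$.

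Take the frame $Y_i=\partial_{x_i}+\vartheta_i\partial_z$ of $\Delta$, with Gram matrix $g$. We have just shown that $\langle\vartheta,x\rangle=0$ and $gx=x$. Thus the linear part of $\vartheta$ is skew-symmetric. The linear part $g_{ijk}x_k$ of $g$ is symmetric in $i,j$ and skew in $j,k$, so it vanishes. Computing the brackets in (1.1) at $x=0$ gives
$$\vartheta=\tfrac12Ax+O(|x|^2),\qquad X_0z=a+\langle c,x\rangle+O(|x|^2).$$
This proves (2.2) and the formula for $J$.

Along a horizontal curve of length at most $\varepsilon$ issued from $\Gamma$, we have $|x|\le\varepsilon$ and $|\dot z|\le C\varepsilon|u|$. This gives the second inclusion. The rays give the first. ∎

We extend functions of $z$ by constants outside $[0,S]$. This does not affect (2.2).

It is convenient to allow finitely many *jumps*. These are Lipschitz horizontal curves travelled in zero time, at a cost equal to their length. On a jump, $u\,dt$ stands for $dx$.

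**Lemma 2.2.** *Let $\varepsilon'<\varepsilon$ be small. A trajectory with jumps that joins $q_1$ to $q_2$ in time $T$ inside $\{|x|\le\varepsilon',\,0\le z\le S\}$ has cost at least $\varepsilon\operatorname{MC}_\varepsilon(\Gamma,T)$.*

*Proof.* The trajectory lies in the interior of the tube. At a level where $\alpha$ is maximal, insert a jump whose $x$-component is a circle in a maximizing plane, of signed area $\kappa\in[-\kappa_0,\kappa_0]$. Keep the rest of the curve $x$. Given $x$, the equation for $z$ is scalar and preserves order. So for small $\kappa_0$, the final levels for $\kappa=\pm\kappa_0$ lie on opposite sides of $S$.

Parametrize $(t,x)$ in a Lipschitz way by $\sigma\in[0,1]$, and replace $t(\sigma)$ by $(1-\eta)t(\sigma)+\eta T\sigma$. This produces trajectories with bounded controls. As $\eta\to0$, they and their costs converge, uniformly in $\kappa$. By the intermediate value theorem, one of them ends at $q_2$. Finally let $\kappa_0\to0$. ∎

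Since we may let $\varepsilon'\uparrow\varepsilon$, all upper bounds will be proved with jumps, in $\{|x|\le\varepsilon,\ 0\le z\le S\}$.

### 2.2 The excess

A *multiplier* is a Lipschitz function $p(z)$ with $|p|\alpha\le2$. Given a multiplier and a number $h$, we define the *defect* $e$, the potential $V$, the total defect $\mathcal D$ and the *excess* $\mathcal E$ by
$$e=|u|-\tfrac p2\langle Ay,u\rangle,\qquad V=\frac{h-pa}\varepsilon,\qquad \mathcal D=\int e\,dt,\qquad \mathcal E=\int(V+L_{z,p})\,dt .$$
Note that $e\ge(1-|p|\alpha/2)|u|\ge0$ and $\mathcal E\ge\mathcal D+\int V-C$. Unless we say otherwise, $p=p_h$. This multiplier never vanishes, and $V\geq0$ because $p_ha=\min(r,h)$.

**Lemma 2.3.** *Fix $K$ and a multiplier with $|p|,|p'|\le K$. Consider a trajectory in the tube from level $z_1$ to level $z_2$, of duration $t_1\le K$, with $\int|u|\le K/\varepsilon$. Then $z$ has total variation $O(1)$, and*
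$$\rho(t):=z(t)-z_1-\int_0^t(a+\varepsilon w_z)=O\big(\varepsilon^{3/2}\sqrt{1+\mathcal D}\big),\tag{2.3}$$
$$J=\frac1\varepsilon\Big(\int_{z_1}^{z_2}p\,dz-ht_1\Big)+\mathcal E+O\big(\sqrt{\varepsilon(1+\mathcal D)}\big).\tag{2.4}$$

*Proof.* The bound on the variation follows from (2.2). For (2.3) we have to show that the term $Q$ averages out. Put $\bar A=A/\max(\alpha,1/K)$ and $\mathcal L\varphi=\langle\nabla\varphi,\bar Ay\rangle$. Define the cubic forms
$$\varphi(y)=\langle Q_z(y),\bar Ay\rangle,\qquad \chi=-\tfrac19(\mathcal L^3+10\mathcal L)\varphi .$$
Their coefficients are Lipschitz in $z$. We claim that
$$|\langle Q_z(y)-\nabla\chi(y),u\rangle|\le C\sqrt{|u|\,e}.\tag{2.5}$$

We may assume $|u|=1$. If $\alpha\le1/K$, then $e\ge\frac12$ and the claim is clear. Otherwise $\pm\langle\bar Ay,u\rangle\ge1-e$ for one of the signs. Then $|u\mp\bar Ay|$ and $|y\pm\bar Au|$ are at most $\sqrt{2e}$, so $|y+\bar A^2y|\le2\sqrt{2e}$. Up to $O(\sqrt e)$, the left side of (2.5) is the modulus of
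$$\varphi-\mathcal L\chi=\tfrac19(\mathcal L^2+1)(\mathcal L^2+9)\varphi .$$
The 4-jets at $\sigma=0$ of $\exp(\sigma\bar A)y$ and of $y\cos\sigma+\bar Ay\sin\sigma$ differ by $O(\sqrt e)$. Along the second curve, $\varphi$ is a trigonometric polynomial with frequencies 1 and 3. It is therefore annihilated by $(\partial_\sigma^2+1)(\partial_\sigma^2+9)$. This proves (2.5).

Integrating $\varepsilon\frac d{dt}\chi$ along the trajectory gives $\int_0^t\langle\nabla\chi,u\rangle=O(1)$. By the Cauchy–Schwarz inequality, $\int_0^t\langle Q_z,u\rangle=O(1+\sqrt{\mathcal D/\varepsilon})$. Hence (2.3) holds. Finally,
$$\int p\,dz=\int p\,(a+\varepsilon w_z)\,dt+\int p\,d\rho .$$
Integrating the last term by parts gives (2.4). ∎

For lower bounds it is enough to consider sequences $\varepsilon\to0$ of admissible trajectories with $J\le C_0/\varepsilon+O(1)$. For these, Lemma 2.3 yields
$$\mathcal D+\int V\,dt=O(1),\qquad J=C_0/\varepsilon+\mathcal E+O(\sqrt\varepsilon).\tag{2.6}$$
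The trajectories constructed below have $\int|u|=O(1/\varepsilon)$ and bounded excess, so they satisfy (2.6) too.

**Lemma 2.4.** *Let $T\ne T_\Gamma$. For such a sequence, let $\mu$ be a weak limit of the images of $dt$ under $t\mapsto z(t)$. Then $\mu=\mathbf 1_\Omega\,dz/a+\nu$, where $\nu\ge0$ is carried by $Z$ and has mass $T_Z$. If $h>0$, then $\nu\le dz/a$ on $Z$.*

*Proof.* By (2.6), $\mu$ is carried by $\{p_ha=h\}=\Omega\cup Z$. For continuous $\varphi$, integrating $\varphi p_h\dot z$ gives
$$\int_0^S\varphi p_h\,dz-\int_0^T\varphi p_ha\,dt=\varepsilon\int_0^T\varphi\,|u|\,dt+O(\varepsilon).$$
So the measure $p_h(dz-a\mu)$ is nonnegative. It vanishes on $\Omega\setminus Z$, because there $|u|\le Ce$ locally. The statement follows, since $p_h<0$ if $T>T_\Gamma$ and $p_h>0$ otherwise. ∎

## 3 The problem on the cross-section

In this section the data are frozen. We write $N=pA/2$ and $v=pc$, so that $\|N\|\le1$ and
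$$u=y'-b,\qquad e=|u|-\langle Ny,u\rangle,\qquad L=e-\langle v,y\rangle .$$
A *path* in $B$ may contain finitely many jumps, whose action is $\int e$. A *loop* is a closed path, and the *length* of a path is $\int|u|$. Jumps can be given a short duration, so they do not change the infima in Definition 1.1. The action of a radial jump equals its length, and that of any jump is at most twice its length.

### 3.1 Basic properties

**Lemma 3.1.**

1. *A path of duration $s$ has action at least $\Lambda s-2$. For each $s>0$, some loop of duration $s$ based at $0$ has action at most $\Lambda s+3$.*
2. *$\Lambda$ is concave in $p$. Both $\Lambda$ and $G$ are unchanged when $p$ is replaced by $-p$.*
3. *Put $\ell=c+\frac12Ab$. Then $-|v|\le\Lambda\le|b|-|p||\ell|$. If $|p|\alpha\le1$, then also $\Lambda\ge|b|\sqrt{1-p^2\alpha^2}-|p||\ell|$.*

*Proof.* (1) Close the path by two radial jumps. For the second claim, extend a nearly optimal loop periodically. Choose a time window of duration $s$ whose action is at most the average one, and close it radially.

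(2) $\Lambda$ is an infimum of affine functions of $p$. The symmetry is $y(\sigma)\mapsto-y(s-\sigma)$.

(3) We have $L\geq-|v|$ and $L=|u|-\frac p2\langle Ay,y'\rangle-p\langle\ell,y\rangle$. Constant loops give the upper bound. For the last bound we may assume $b\neq0$. Split $y=y_1+y_2$, with $y_1$ parallel and $y_2$ orthogonal to $b$. Integration by parts gives
$$\oint\langle Ay,y'\rangle=\oint\langle A(2y_1+y_2),u_2\rangle .$$
Now use $|u|-|p|\alpha|u_2|\ge\sqrt{1-p^2\alpha^2}\,|u_1|$ and $\oint|u_1|\ge|b|s$. ∎

Suppose now that $\|N\|=1$. Let $E=\ker(N^2+1)$, with unit sphere $\mathcal C$. Write $y=y_E+y_\perp$ and $\phi(y)=1-|y_E|$.

**Lemma 3.2.**

1. *$\phi(y)|u|\le Ce$ and $|y_\perp||u_\perp|\le Ce$.*
2. *Each $y\in B$ can be joined to $\mathcal C$, in either direction, by a jump of bounded length and action at most $C\phi(y)$. Any two points of $\mathcal C$ are joined by jumps of arbitrarily small action.*
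3. *$G$ is subadditive, $\Lambda s\le G(s)\le\Lambda s+5$, and $-|v_E|s-Cs^2\le G(s)\le-|v_E|s$. For small $s$, there is a loop in $\mathcal C$ of duration $s$, bounded length, and action at most $-|v_E|s+Cs^{3/2}$.*
4. *For $\delta>0$, a Lipschitz path can be cut into arcs of length at most $2/\delta$, at points $y_i$ with $\sum\phi(y_i)\le C\delta\int e$.*

*Proof.* (1) Let $\gamma=\|N|_{E^\perp}\|<1$. Then $|Ny|^2\le1-(1-\gamma^2)(1-|y_E|^2)$ and $\langle Ny,u\rangle\le|y_E||u_E|+\gamma|y_\perp||u_\perp|$. These give the two inequalities.

(2) A radial jump of length at most $\phi(y)$ leads to a unit vector $\xi\cos\theta_0+\xi_\perp\sin\theta_0$. Here $\xi\in\mathcal C$, $\xi_\perp$ is a unit vector of $E^\perp$ if $\theta_0\neq0$, and $\theta_0^2\le C\phi(y)$. Along the curve
$$\exp(\sigma N)\xi\cos\theta+\xi_\perp\sin\theta,\qquad\theta=\theta_0(1-|\sigma|),\quad|\sigma|\le1,$$
we have $e=\sqrt{\cos^2\theta+\theta_0^2}-\cos^2\theta\le\frac32\theta_0^2$. Its two halves give the required jumps.

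If $\xi:[0,1]\to\mathcal C$ is smooth and $j\in\mathbb N$, the jump $\exp(2\pi j\sigma N)\xi(\sigma)$ has the same ends as $\xi$ and has action $O(1/j)$.

(3) The first two claims follow from (2) and Lemma 3.1. Let $\xi\in\mathcal C$ maximize $\langle v,\xi\rangle$. Run along $\exp(\sigma N)\xi$, $0\le\sigma\le\sqrt s$, at speed $s^{-1/2}$, and complete the circle by a jump. On the first part $e=O(\sqrt s)$, and on the jump $e=0$. This is the required loop. Subadditivity then gives $G(s)\le-|v_E|s$.

For the lower bound, consider a path starting in $\mathcal C$, and let $d=\int e$. By (1), $(|y_\perp|^2)'\le Ce+C|y_\perp|$. Hence $\max|y_\perp|\le C(\sqrt d+s)$. The action is thus at least
$$d-|v_E|s-Cs(\sqrt d+s)\ge-|v_E|s-Cs^2 .$$

(4) Divide the path into pieces of length $1/\delta$ and a remainder. In each full piece, cut at a minimum of $\phi$, and apply (1). ∎

### 3.2 Lower bounds with a confining potential

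For $k\geq0$ in a bounded set, we use two pairs of functions:
$$\text{linear: }\ U(\zeta)=k|\zeta|,\ \ P(s)=\tfrac12ks^2;\qquad\text{quadratic: }\ U(\zeta)=k\zeta^2,\ \ P(s)=\tfrac1{12}ks^3 .$$
Put $\Lambda_P=\inf_{s>0}(G(s)+P(s))/s$. Then $\Lambda\le\Lambda_P\le-|v_E|$, and $\Lambda_P=\Lambda$ if $k=0$. Put also $R=3|v|$ and $U_R=\min(U,R)$.

A Lipschitz function $\zeta$ along a path is a *$\delta$-clock* if $|\zeta'-1|\le\delta+\delta^2|u|$. In the linear case we also require that $\zeta\ge-\delta$ throughout, or that $\zeta\le\delta$ throughout.

**Lemma 3.3.** *Let $\|N\|=1$ and $\delta\le\frac12$. A Lipschitz path of duration $s$ with a $\delta$-clock satisfies*
$$\int(L+U_R(\zeta))\ge\Lambda_Ps-C\delta\int(1+e)-C\phi(y(0))-C\phi(y(s)).$$

*Proof.* Cut the path as in Lemma 3.2(4). On an arc of duration $s_i$ there is a time $\sigma_0$ such that $|\zeta(\sigma)|\ge(1-\delta)|\sigma-\sigma_0|-3\delta$. In the linear case, $\sigma_0$ can be taken at an end of the arc. Since $U_R$ is bounded and Lipschitz, on this arc
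$$\int U_R(\zeta)\ge\min\{P(s_i),Rs_i/3\}-C\delta s_i .$$
By Lemma 3.2(2), the action of the arc is at least $G(s_i)$, minus $C$ times the values of $\phi$ at its ends. Finally,
$$G(s_i)+\min\{P(s_i),|v|s_i\}\ge\Lambda_Ps_i,$$
because $G(s_i)+|v|s_i\ge0\ge\Lambda_Ps_i$. Sum over the arcs. ∎

The next lemma lets the data vary. Some care is needed, because the path can be very long and the dimension of $E$ can change.

**Lemma 3.4.** *Fix $(N,v,b)$ with $\|N\|\le1$, and fix $\eta>0$. There are $\delta,C>0$ with the following property. Let $(\tilde N,\tilde v,\tilde b)$ be measurable data within $\delta$ of $(N,v,b)$, with $\|\tilde N\|\le1$. Then every Lipschitz path of duration $s$ satisfies*
$$\int\tilde L\ge\Lambda s-\eta\int(1+\tilde e)-C .$$
*If $\|N\|=1$ and $\zeta$ is a $\delta$-clock, the same holds with $\tilde L+U_R(\zeta)$ and $\Lambda_P$ in place of $\tilde L$ and $\Lambda$. Moreover, $\Lambda$ is a continuous function of the data.*

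*Proof.* If $\|N\|<1$, then $|L-\tilde L|\le C\delta(1+\tilde e)$, and Lemma 3.1(1) applies.

Let $\|N\|=1$. The first claim is the second one with $k=0$. Take $\gamma$ small and $\delta=\gamma^4$. Call *excursion* a component of $\{\phi(y)>\gamma^3\}$ on which $\phi(y)$ exceeds $\gamma$ somewhere. Outside the excursions $|y_\perp|\le\sqrt{2\gamma}$, so
$$\tilde L\ge-|v_E|-C\sqrt\gamma\ge\Lambda_P-C\sqrt\gamma .$$
On an excursion, Lemma 3.2(1) gives $\phi|\tilde u|\le C\tilde e$. Hence $|L-\tilde L|+|e-\tilde e|\le C\gamma(1+\tilde e)$ there.

Apply Lemma 3.3 to each excursion. At most two of them contain an end of $[0,s]$, and their boundary terms are bounded. On any other, the boundary terms are at most $C\gamma^3$. Also $\phi$ climbs from $\gamma/2$ to $\gamma$, which forces $\int(1+\tilde e)\ge\gamma^2/C$. Summing, we get the inequality with $\eta=C\sqrt\gamma$.

As an infimum of continuous functions, $\Lambda$ is upper semicontinuous. For lower semicontinuity, apply the first inequality to many repetitions of a nearly optimal loop for nearby constant data. The mean defect of such a loop is uniformly bounded. ∎

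**Lemma 3.5.** *In the quadratic case, $\Lambda_P=\Lambda+(\frac9{16}kD^2)^{1/3}+o(k^{1/3})$ as $k\to0$.*

*Proof.* Let $\bar G(s)=G(s)-\Lambda s\in[0,5]$. Then $\Lambda_P-\Lambda=\inf_s(\bar G(s)/s+ks^2/12)$. Observe that
$$\inf_s\,(D/s+ks^2/12)=(\tfrac9{16}kD^2)^{1/3}.$$

For the lower bound we may assume $D>0$. Given $\eta>0$, choose $s_0$ such that $\bar G\ge D-\eta$ on $[s_0,\infty)$. On $(0,s_0]$ the ratio $\bar G(s)/s$ has a positive lower bound. Otherwise subadditivity would give $\inf_{[t,t+s_0]}\bar G=0$ for every $t$, and so $D=0$. These two facts give the lower bound.

For the upper bound, call *reduced action* the integral of $L-\Lambda$. Its infimum over paths from $y$ to $\mathcal C$ is a 2-Lipschitz function of $y$. Using a finite net in $B$, we find $s_\eta$ such that this infimum is always attained, up to $\eta$, in time at most $s_\eta$.

Given $t$, take a path from $\mathcal C$ to $\mathcal C$ of duration greater than $t$ and reduced action at most $D+\eta$. Replace its part after time $t$ by one of these short paths. This shows that $\bar G\le D+2\eta$ somewhere in $[t,t+s_\eta]$. Choose $t=(6(D+2\eta)/k)^{1/3}$, let $k\to0$, and then let $\eta\to0$. ∎

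## 4 Proof of Theorem 1.2

When $h<0$ and $z_0\in Z$, we use the following notation near $z_0$:
$$\zeta=\frac{z-z_0}{\varepsilon a(z_0)},\qquad\hat p=-\operatorname{sgn}(a)\frac2\alpha,\qquad\hat V=\frac{h-\hat pa}\varepsilon=\frac{|r|-|h|}\varepsilon .$$
Note that $\hat p(z_0)=p_h(z_0)$. In this section we take the linear pair $(U,P)$ with $k=|ar'|(z_0)$, so that $\Lambda_P=\Lambda^*(z_0)$.

### 4.1 Lower bound

Consider a sequence satisfying (2.6), with $\mu$ and $\nu$ as in Lemma 2.4. Let $p(t)$ be continuous, with bounded size and variation, such that $|p(t)|\alpha(z(t))\le2$ and the total defect is bounded. Then, uniformly over time intervals $I$,
$$\int_IL_{z,p}\,dt\ge\int_I\Lambda(z,p)\,dt-o(1).\tag{4.1}$$
Indeed, given $\eta$, cover the compact set of possible pairs $(z,p)$ by finitely many neighbourhoods from Lemma 3.4, on each of which $\Lambda$ oscillates by at most $\eta$. The interval $I$ splits into a bounded number of pieces, each mapped into one neighbourhood. Apply the lemma in the time $\sigma=t/\varepsilon$. The additive constants contribute $O(\varepsilon)$.

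**Case $h>0$.** By (4.1) and Lemma 2.4, $\liminf\mathcal E\ge\int f\,d\mu\ge C_1$.

**Case $h<0$.** The same argument suffices, unless $Z$ contains an endpoint $z_0$ with $r'(z_0)\neq0$. In that case we change the multiplier near $z_0$.

Let $\chi$ be the piecewise affine cutoff equal to 1 for $|z-z_0|\le2\delta$ and to 0 for $|z-z_0|\ge3\delta$. Put
$$p^\sharp=p_h\ \text{ if }a<0,\qquad p^\sharp=\max\{-2/\alpha,\ p_h-\varepsilon R\chi/a\}\ \text{ if }a>0 .$$
Then $V^\sharp\ge0$ everywhere, and $V^\sharp\ge\min(\hat V,R)$ for $|z-z_0|\le2\delta$. Since $\int(p_h-p^\sharp)\le C\varepsilon\delta$, Lemma 2.3 gives
$$\mathcal D^\sharp=O(1),\qquad J\ge C_0/\varepsilon+\mathcal E^\sharp-C\delta-C\sqrt\varepsilon.\tag{4.2}$$

Cut $[0,T]$ into $O(1/\delta)$ intervals on which $z$ varies by at most $\delta$. Call an interval *central* if $|z-z_0|\le\delta$ at one of its times. Given $\eta$, take $\delta$ small and then $\varepsilon$ small. On central intervals $V^\sharp\ge U_R(\zeta)-\eta$, and $\zeta$ is a $C\delta$-clock by Lemma 2.1.

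We use the second part of Lemma 3.4 on the central intervals, and (4.1) on the others. The central intervals last at least $\nu(\{z_0\})-o(1)$, and $\Lambda^*(z_0)\ge f(z_0)$. If both endpoints are of this kind, we treat them at the same time. Letting $\varepsilon$, $\delta$ and $\eta$ tend to zero in this order gives
$$\liminf\,(J-C_0/\varepsilon)\ge\int_\Omega f\,\frac{dz}a+\int_Z\Lambda^*\,d\nu\ge C_1 .$$

**Case $h=0$.** Here $a\le0$, so only an endpoint can be a simple zero of $a$. Suppose that $0$ is one, and let $t_1<\nu(\{0\})$.

By (2.2), $\dot z\ge a-C\varepsilon(1+e)$. By (2.6), the negative variation of $z$ is therefore $O(\varepsilon)$. It follows that $z\to0$ uniformly on $[0,t_1]$.

Fix $0<\beta<|a'(0)|$ and put $\psi(t)=p_h(0)(1-e^{-\beta(t_1-t)})$. Add the identity $\varepsilon^{-1}\int_0^{t_1}\frac d{dt}(\psi z)\,dt=0$ to the excess. By (2.3), the excess on $[0,t_1]$ equals
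$$\int_0^{t_1}\Big(\frac{(p_h-\psi)|a|-\beta\,(p_h(0)-\psi)\,z}\varepsilon+L_{z,\,p_h-\psi}\Big)dt+o(1).$$
The fraction is nonnegative for small $\varepsilon$. In particular, the total defect for $p_h-\psi$ is bounded. By (4.1), the lower limit of this excess is at least $\int_0^{t_1}\Lambda(0,p_h(0)e^{-\beta t})\,dt$.

A simple zero at $S$ is treated by the change $(t,z,X_0)\mapsto(T-t,S-z,-X_0)$. It replaces $(a,b,c,A)$ by $(a,-b,c,-A)$ and preserves $\Lambda$.

On the remaining time interval we apply (4.1). Let $t_1\uparrow\nu(\{0\})$ and $\beta\uparrow|a'(0)|$, and likewise at $S$. The rest of $\nu$ is carried by the compact set $Z\cap\{a'=0\}$. Its contribution is at least its mass times the minimum of $f$ on that set. Thus $\liminf\mathcal E\ge W$.

### 4.2 Three kinds of arcs

**Pushing.** To cross an interval $I$ in zero time, jump radially to the circle of radius $\varepsilon$ in a plane $\Pi$. Turn along it until the desired level is reached, and return radially. The radial parts have excess $2\varepsilon$. On the circle, $dz=\pm\frac\varepsilon2(\alpha_\Pi+O(\varepsilon))|dx|$. If $\alpha_\Pi\geq1/C$, the circular part thus has excess
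$$\frac{1+O(\varepsilon)}\varepsilon\int_I\Big(\frac2{\alpha_\Pi}\mp p\Big)dz,\tag{4.3}$$
with the upper sign for forward motion.

**Coasting.** Suppose that $a\ge1/C$ on $I$, and fix a Lipschitz loop $y$ based at 0. Set $x(t)=\varepsilon y(t/\varepsilon)$, periodically, until $z$ reaches the end of $I$. Then return radially to $\Gamma$.

Here $z$ is increasing, and the duration is $(1+O(\varepsilon))\int_Idz/a$. As $z$ moves by $O(\varepsilon)$ in each period,
$$\int L_{z,p}\,dt=\int_I(\bar\jmath-p\bar w)\frac{dz}a+O(\varepsilon),\tag{4.4}$$
where $\bar\jmath(z)$ and $\bar w(z)$ are the means of $|u|$ and $w_z$ over the loop. We call *hovering* the case $y\equiv0$. Its duration is exactly $\int_Idz/a$.

**Holding.** Let $h<0$ and $z_0\in Z$, and take $\Pi$ as in (2.1). Its unit circle lies in $\mathcal C$. Consider a loop based on this circle, of duration $s$ and length $l$. It may depend on $\varepsilon$, provided that
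$$\kappa:=\varepsilon(1+l+s^2)=o(\min(s,1)).\tag{4.5}$$
If $z_0$ is interior, put $\zeta_0=-s/2$. Otherwise choose $\zeta_0\in\{0,-s\}$ so that the range $[\zeta_0,\zeta_0+s]$ of $\zeta$ corresponds to levels in $[0,S]$.

Running the loop raises $\zeta$ by $s+O(\kappa)$. A full turn on the circle, in the direction given by the sign of $\hat p$, lowers $\zeta$ by an amount comparable to $\varepsilon$. We alternate one loop with as many full turns as are needed to get back to the starting level. No radial jumps are needed between them. During each loop,
$$\zeta(\sigma)=\zeta_0+\sigma+O(\kappa).\tag{4.6}$$
At an endpoint, we move the starting level inward by $C\kappa$, so that $z$ stays in $[0,S]$.

We enter and leave this cycle, and use up any leftover time, by hovering (which raises $\zeta$) and pushing (which lowers it). This gives a trajectory from $\Gamma(z_0)$ to itself with any prescribed duration of order one. In our applications $\hat V$ is bounded along it, so entering and leaving contribute $O(\varepsilon(1+s))$ to the excess. The pushes cover a bounded total distance in $z$.

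A holding arc ends at its initial level. By (2.4) we may therefore compute its excess with $\hat p$ instead of $p_h$, up to $O(\sqrt\varepsilon)$.

### 4.3 Upper bound

Fix $\eta>0$. Let $\theta=1$ on $\Omega$. If $h>0$, let $\theta$ be a minimizer for $W$ on $Z$. Put $\theta=0$ elsewhere.

Divide $[0,S]$ into $O(\varepsilon^{-2/3})$ cells of length at most $\varepsilon^{2/3}$. In a cell $I$, coast on the initial part $I'$ determined by $\int_{I'}dz/a=\int_I\theta\,dz/a$, and push across the rest. For the push, use a plane that is maximizing at the midpoint of $I$. For the coasting, use a loop with $\bar\jmath-p_h\bar w\le f+\eta$ on $I$. By continuity of $f$, these loops can be taken from a finite family independent of $\varepsilon$.

Semiconvexity gives $\alpha-\alpha_\Pi\le|I|(\operatorname{Var}_I\alpha'+C|I|)$ on $I$. Hence
$$\sum_I\int_I(\alpha-\alpha_\Pi)\,dz=O(\varepsilon^{4/3}).$$
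We have $V=0$ on the coasted parts and $p_h=2/\alpha$ on the pushed parts. The only exception is the cells meeting $Z$ when $h>0$. On those cells, $\varepsilon V$ and $2/\alpha-p_h$ are at most $C|F|$, where $F=2a-h\alpha$.

List these cells in order as $I_1,I_2,\dots$. On the convex hull of $I_j\cup I_{j+2}$ the function $F$ has two distinct zeros, so $|F'|$ is bounded there by the variation of $F'$. These hulls have bounded overlap. Hence $\sum_j\int_{I_j}|F|=O(\varepsilon^{4/3})$.

By (4.3) and (4.4), this trajectory has duration $\int\theta\,dz/a+O(\varepsilon)$, and
$$\limsup\mathcal E\le\int\theta f\,\frac{dz}a+C\eta .$$
It remains to make the duration exactly $T$.

**Case $h>0$.** The essential supports of $\theta$ and $1-\theta$ are closed and cover $[0,S]$. Both are nonempty, because $0<T\neq T_\Gamma$. So they share a point $z_1$, and $r(z_1)=h$.

For small $\varepsilon$, any fixed neighbourhood $\mathcal O$ of $z_1$ contains a coasted interval and a pushed interval, each of length comparable to $\varepsilon^{2/3}$. We shorten the duration by stopping the coasting early and pushing instead. We lengthen it by hovering on part of the pushed interval. This corrects the time error $O(\varepsilon)$ exactly. It changes the excess by at most $C_\eta\sup_{\mathcal O}|r-h|+o(1)$, which is arbitrarily small.

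**Case $h<0$.** Let $z_0$ minimize $\Lambda^*$ on $Z$, and take it as a subdivision point. Insert there a holding arc of the missing duration $T_Z+O(\varepsilon)$. By Lemma 3.2(2), we can use a fixed loop whose action plus $P(s)$ is at most $(\Lambda^*(z_0)+\eta)s$.

By (4.6), the mean of $\hat V$ over a loop is $P(s)/s+o(1)$. The pushes stay within $O(\varepsilon)$ of $z_0$, so their total excess is $o(1)$ by (2.1) and (4.3). The added excess is thus at most $T_Z(\Lambda^*(z_0)+\eta)+o(1)$.

**Case $h=0$.** We describe how to wait for a time $t_0$ at a point $z_0\in Z$ with $z_0<S$. The point $S$ is treated by reversal. Put $\beta=-a'(z_0)\ge0$, $p_0=2/\alpha(z_0)$ and $\tilde p(t)=p_0e^{-\beta(t_0-t)}$.

Choose Lipschitz loops based at 0, piecewise constant in $t$, such that $\bar\jmath-\tilde p\bar w\le\Lambda(z_0,\tilde p)+\eta$. Every loop has $\bar\jmath\ge|b|$. So a loop with $\bar w<0$ can be replaced by $y\equiv0$, and we may assume $\bar w\ge0$.

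Interrupt the push at $z_0+\varepsilon\eta$, run these loops for the time $t_0$, and resume the push. By periodic averaging, $(z-z_0)/\varepsilon$ converges uniformly to the solution of
$$\dot\xi=-\beta\xi+\bar w,\qquad\xi(0)=\eta,$$
which is positive. The added excess converges to
$$\int_0^{t_0}(p_0\beta\xi+\bar\jmath-p_0\bar w)\,dt=\int_0^{t_0}(\bar\jmath-\tilde p\bar w)\,dt+O(\eta).$$
Do this at each point of an optimal family $(z_i,t_i)$.

In all three cases, (2.6) gives the upper bound as $\eta\to0$. The optimality of the remainder is shown in Appendix A. ∎

## 5 The critical window: proof of Theorem 1.5

For the lower bound we may assume $J=O(1)$. Then $z$ converges uniformly to the solution of $\dot z=a(z)$. For $|H|\le\min r$, apply (2.4) and (4.1) with the number $H$ and the multiplier $H/a$. This gives
$$\liminf J\ge\Psi(H)-H\tau,\qquad \Psi(H):=\int_0^S\Lambda\Big(z,\frac Ha\Big)\frac{dz}a .$$

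For the upper bound, coast along $\Gamma$ with loops chosen piecewise constant in $z$. Integrating $\dot z/a$ shows that the duration is $T_\Gamma+\varepsilon\tau'+o(\varepsilon)$. The cost is $j+o(1)$. Here
$$\tau'=-\int_0^S\bar w\,\frac{dz}{a^2},\qquad j=\int_0^S\bar\jmath\,\frac{dz}a .$$
The closure $\mathcal S$ of the set of these pairs $(\tau',j)$ is convex, since two choices can be interleaved on a fine partition.

Near a minimum point of $r$, we correct the duration either by a forward push, or by a backward push followed by hovering. This costs $|\tau-\tau'|\min r+o(1)$. By the minimax theorem,
$$\limsup\,\varepsilon\operatorname{MC}_\varepsilon\le\inf_{\mathcal S}\max_{|H|\le\min r}\big(j+H(\tau'-\tau)\big)=\max_{|H|\le\min r}\big(\Psi(H)-H\tau\big).$$

Finally, Lemma 3.1 shows that $\Psi$ is concave and even, with $\Psi(0)=\int|b|\,dz/a$ and $\Psi'(0+)=-\int|\ell|\,dz/a^2$. The maximum is attained at $H=0$ exactly when $|\tau|\le|\Psi'(0+)|$. ∎

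## 6 Nondegenerate problems: proof of Theorem 1.7

Throughout this section $\delta=\varepsilon^{2/5}$. In case (b) we keep the linear pair $(U,P)$ of Section 4. In case (c) we take the quadratic pair with $k=\frac12\varepsilon a(z_0)^2|r''(z_0)|$. In both cases $\hat V=(1+O(|z-z_0|))U(\zeta)$ near $z_0$ in $[0,S]$. By Lemma 3.5, it suffices to prove
$$\varepsilon\operatorname{MC}_\varepsilon=\frac{C_0}\varepsilon+\int_\Omega f\,\frac{dz}a+T_Z\Lambda_P+o(\varepsilon^{1/3}),\tag{6.1}$$
where the term $T_Z\Lambda_P$ is omitted in case (a).

### 6.1 A comparison inequality

Choose the frame so that its first two vectors span $E$ at every $z$. Then $A/\alpha$ is constant on $E$, and its norm on $E^\perp$ is uniformly less than 1. As in Lemma 3.2(1), $|y_\perp||u_\perp|\le Ce$ for every multiplier.

Put $\lambda=|p|\alpha/2$. Take two pairs $(z,p)$ and $(z',p')$, with $p,p'$ of the same sign and $1/C\le\lambda\le\lambda'\le1$. Raising $\lambda$ to $\lambda'$ multiplies the defect by at most $\lambda'/\lambda$. Moving $A/\alpha$ from $z$ to $z'$ changes it by at most $C|z-z'||y_\perp||u_\perp|$. Hence
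$$L_{z',p'}(y,u')\le L_{z,p}(y,u)+C\big(|z-z'|+|p-p'|+|u-u'|\big)\big(1+e_{z,p}(y,u)\big),\tag{6.2}$$
and the same holds with $e$ in place of $L$.

From now on $\lambda=|p_h|\alpha/2$. By (6.2), $f(z')\le f(z)+C|z-z'|$ whenever $\lambda(z)\le\lambda(z')$. Near each point of $Z$, $\lambda$ is monotone on either side. Away from $Z$, either $\lambda\equiv1$ locally or $|u|\le Ce$ locally, so $f$ is locally Lipschitz there. Thus $f$ has bounded variation. If $f_-(z)$ and $f_+(z)$ denote its minimum and maximum within distance $4\delta$ of $z$, then
$$\int_0^S(f_+-f_-)\,dz\le C\delta.\tag{6.3}$$

### 6.2 Lower bound

In cases (b) and (c), use the multiplier $p^\sharp$ and (4.2). In case (a), put $p^\sharp=p_h$. Cut $[0,T]$ into $O(1/\delta)$ intervals as in Section 4.1.

On each interval $I$, use (6.2) to freeze the data at the visited level where $\lambda$ is largest. If the trajectory meets the support of $\chi$ during $I$, freeze them at $z_0$ instead. Lemma 3.1(1) gives
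$$\int_IL_{z,p^\sharp}\,dt\ge\int_If_-(z)\,dt-C\delta\int_I(1+e^\sharp)\,dt-C\varepsilon .$$
On a central interval, Lemma 3.3 bounds the excess below by $\Lambda_P|I|$, with the same errors. The errors add up to $O(\delta)$.

Suppose first that $a<0$. On noncentral intervals $V\ge\delta^2/(C\varepsilon)\to\infty$. So $\mathcal E\ge T\Lambda_P-C\delta$, as required.

Otherwise, let $F$ be a bounded Borel function vanishing outside $\Omega\setminus Z$. Integrating $F\dot z/a$, and using $|u|\le e/(1-\lambda)$ and (2.6), we get
$$\Big|\int_0^TF(z)\,dt-\int_\Omega F\,\frac{dz}a\Big|\le C\varepsilon\sup_{\Omega\setminus Z}\frac{|F|}{1-\lambda}.\tag{6.4}$$
On $\Omega$ we have $1-\lambda\ge\operatorname{dist}(z,Z)/C$ in cases (a) and (b), and $1-\lambda\ge|z-z_0|^2/C$ in case (c). Let $\Omega'=\{z\in\Omega\mid\operatorname{dist}(z,Z)>\delta\}$.

In case (a), apply (6.4) to $\mathbf 1_{\Omega'}$ and to $f_-\mathbf 1_{\Omega'}$. The time spent outside $\Omega'$ is $O(\delta)$. With (6.3), we get $\mathcal E\ge\int_\Omega f\,dz/a-C\delta$.

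In cases (b) and (c), we have $f_-\le f(z_0)\le\Lambda_P$ on central intervals. Therefore
$$\mathcal E^\sharp\ge T\Lambda_P+\int_0^TF(z)\,dt-C\delta,\qquad F=(f_--\Lambda_P)\mathbf 1_{\Omega'} .$$
In case (b), (6.3) and (6.4) finish the proof.

In case (c), (6.2) and Lemma 3.5 give $F\ge-C\varepsilon^{1/3}$ for $\delta<|z-z_0|<\varepsilon^{1/3}$. Replace $F$ by this constant there. This changes $\int F\,dz/a$ by $o(\varepsilon^{1/3})$, since $f$ is continuous. In (6.4), this zone contributes $O(\varepsilon^{4/3}/\delta^2)=o(\varepsilon^{1/3})$. The zone $|z-z_0|\ge\varepsilon^{1/3}$ also contributes $o(\varepsilon^{1/3})$, because $F(z)\to0$ as $(z,\varepsilon)\to(z_0,0)$. This proves the lower bound in (6.1).

### 6.3 Upper bound

We push across the complement of $\overline\Omega$ in the plane $E$, with excess $O(\varepsilon)$. Divide $\overline\Omega$ into $O(1/\delta)$ cells of length at most $\delta$. We hover on the cells within distance $3\delta$ of $Z\cup\{0,S\}$, with total excess $O(\delta)$.

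For any other cell $I$, let $I^+$ be its $\delta$-neighbourhood. Let $z_I$ minimize $\lambda$ on $I^+$, and put $\gamma_I=\min_{I^+}(1-\lambda)\ge\delta^2/C$. Take a Lipschitz loop based at 0, of very long duration $s$, whose action for the data at $z_I$ is at most $f(z_I)s+4$. By Lemma 3.1(1), each initial part of duration $\sigma$ has action at most $f(z_I)\sigma+6$. Its length is therefore at most $C(1+\sigma)/\gamma_I$.

Follow this loop from the left end of $I$. While $z\in I^+$, we have
$$\Big|\int_{z(0)}^{z(t)}\frac{dz}a-t\Big|\le\frac{C\varepsilon(t+\varepsilon)}{\gamma_I}.$$
So $z$ stays in $I^+$ until it reaches the right end of $I$, at a time $t_I=\int_Idz/a+O(\varepsilon\delta/\gamma_I)$. There we return radially to $\Gamma$. By (6.2), the excess on this cell is at most $f(z_I)t_I+C\delta^2$.

The time errors add up to $O(\varepsilon|\log\varepsilon|)$ in cases (a) and (b), and to $O(\varepsilon/\delta)$ in case (c). By (6.3), the total excess so far is at most $\int_\Omega f\,dz/a+C\delta$.

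In case (a), $\overline\Omega$ is neither empty nor all of $[0,S]$. So there is a junction between hovering and pushing at a point of $Z$. Moving it corrects the duration, at an excess $O(\varepsilon\log^2\varepsilon)$.

In cases (b) and (c), we add a holding arc at $z_0$. We claim that there is a loop based on the circle $\mathcal C$ that satisfies (4.5) and
$$\text{action}+P(s)\le(\Lambda_P+C\delta)\,s.\tag{6.5}$$
Start from a Lipschitz path that attains $\Lambda_P$ up to $\delta$. Its mean defect is bounded. Cut it by Lemma 3.2(4). Close each arc using Lemma 3.2(2) and a jump along $\mathcal C$ of zero action. Since $P$ is superadditive, one of the resulting loops satisfies (6.5). Its length is at most $C/\delta$.

By (6.5), $s=O(1)$ in case (b), and $s=O(\varepsilon^{-1/3})$ in case (c). If $s\ge\delta$, then (4.5) holds. If $s<\delta$, Lemma 3.2(3) and (6.5) give $\Lambda_P\ge-|v_E|-C\delta$. We then use instead the loop of Lemma 3.2(3) with duration $\delta^2$. It satisfies both (4.5) and (6.5), and the claim is proved.

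For the multiplier $\hat p$, the turns of the holding arc have zero excess. By (4.6), the mean of $\hat V$ over a loop is $P(s)/s+O(\delta)$. By (6.2), freezing the data at $z_0$ changes the mean action by $O(\delta)$. So the holding arc adds an excess of at most $T_Z\Lambda_P+C\delta$. This proves (6.1). The last claim of the theorem is proved in Appendix A. ∎

## A Two examples

On $\mathbb R^m\times\mathbb R$, take the orthonormal frame
$$\partial_{x_1}-x_2\partial_z,\qquad \partial_{x_2}+x_1\partial_z,\qquad \partial_{x_3},\ \dots,\ \partial_{x_m},$$
and the curve $\Gamma(z)=(0,z)$, $0\le z\le1$. Then $\alpha=2$, $r=a$, and $E$ is the $(x_1,x_2)$-plane.

**The remainder in Theorem 1.2 is optimal.** Let $X_0=(-1-\psi(z)+zx_1)\partial_z$, where $\psi$ is smooth, strictly increasing on $[0,1]$, and flat at 0. Then $Z=\{0\}$, $C_0=1+T$ and $C_1=0$.

Push to the level $z_\varepsilon=\psi^{-1}(\varepsilon^2)$. Stay at $x=(\varepsilon,0,\dots,0)$ for the time $T$, making one turn whenever $z$ has dropped by $2\pi\varepsilon^2$. Then push to the end. Pushing costs exactly $1/\varepsilon$ per unit of $z$, so
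$$\varepsilon\operatorname{MC}_\varepsilon\le\frac{1+T}\varepsilon-Tz_\varepsilon+O(\varepsilon).$$
By taking $\psi$ flat enough, we make $z_\varepsilon$ tend to zero as slowly as we wish.

**The third term does not vanish.** We show that $D>0$ if $v\notin E$ and $|b|$ is small. Let $K=\{y\in B\mid\langle v,y\rangle\ge|v|-\kappa\}$. For small $\kappa$, this cap has diameter $O(\sqrt\kappa)$, and $\phi\ge1/C$ on it. Assume $|b|\le\kappa/8$.

The constant loop at $v/|v|$ gives $\Lambda\le2|b|-|v|$. Outside $K$, Lemma 3.2(1) then gives
$$L-\Lambda\ge\phi(y)|y'|/C+\kappa/2 .$$
Consider a path from $\mathcal C$ to $\mathcal C$ of duration $s$. If it avoids $K$, its reduced action is at least $\kappa s/2$. Otherwise, split it at its first and last points in $K$.

- The first part has reduced action at least $1/C$, independently of $\kappa$.
- The middle part has reduced action at least $-2\operatorname{diam}K$, as one sees by closing it with a straight jump.
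- The last part has nonnegative reduced action.

Hence $D>0$ for small $\kappa$. The constants are locally uniform among data with a simple top eigenvalue.

For $m\ge3$, take $X_0=(-1-(z-\frac12)^2+x_3)\partial_z$. This problem is of type (c) for every $T$, with $b=0$ and $c\notin E$. The conditions of type (c), the condition $v\notin E$ and the smallness of $b$ persist under small smooth perturbations of the fields and of the curve. So $C_2>0$ on a neighbourhood of these data.
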